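\documentclass[10pt]{article}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\YY}{\mathbb Y}
\newcommand{\MM}{\mathbb M}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\begin{document}
\title{On the universal theta divisors over $\cA_4$ and $\cA_5$}
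\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\cA_g$ be the moduli space of complex principally polarized abelian varieties of dimension $g$, and let $\cX_g$ be the coarse moduli space of such varieties with a marked point. This paper is about the \emph{universal theta divisor}
$$\cT_g\to\cA_g,$$
the coarse moduli space of triples $(A,\Theta,x)$, where $\Theta\subset A$ is a theta divisor and $x\in\Theta$. Isomorphisms of triples need not preserve the origin. We consider the following problem.

\emph{For which $g$ is $\cT_g$ unirational, and for which $g$ is it rational?}

The Kodaira dimension of $\cA_g$ is non negative for $g\ge7$ by the work of Freitag, Tai and Mumford (see [M2]), and for $g=6$ by Dittmann, Salvati Manni and Scheithauer [DSS]. This leaves $g\le5$. Unirationality is classical for $g\le3$. Verra [V1] proved that $\cX_4$ and $\cT_4$ are unirational. Later Farkas and Verra proved that $\cT_5$ is uniruled [FV1] and that $\cX_5$ is unirational [FV2]. We prove the following.

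\begin{main}
(1) The universal theta divisor over $\cA_4$ is rational.\\
(2) The universal theta divisor over $\cA_5$ is unirational. Hence $\cT_g$ is unirational if and only if $g\le5$.
\end{main}

Here is a summary of the proof. The Prym map has two-dimensional fibres over $\cA_4$, so for (1) we need a model that involves no choice of a Prym curve. We use pairs
$$(S,Q),$$
where $S$ is a cubic surface and $Q$ is a quadratic form on $V=H^0(-K_S)$. In section 3 we attach to such a pair, and to a line of $S$, an \'etale double cover of a curve of genus 5. In section 4 we show that the 27 covers have the same Prym variety $A$ and that they produce 63 points of $A/\pm1$. All these points lie in one fibre of a map of degree 64. The remaining point of that fibre depends only on $(S,Q)$, and it identifies the moduli space of the pairs $(S,Q)$ birationally with $\cX_4$.

In section 5 we attach a quadratic form $Q_\cE$ on $V$ to a general rank two bundle $\cE$ on $S$ with $c_1=0$, $c_2=2$, that is, to a Pfaffian representation of $S$. In section 6 we show that $\cT_4$ is birational to the divisor of the pairs with
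$$Q=Q_\cE+z^2,\qquad z\in V^*,$$
and that this divisor is rational. Section 7 is independent of sections 3--6. It proves (2) by means of conic bundles containing an elliptic quintic and a line.

Several tools come from earlier work. The map of degree 64 was studied by Donagi and Izadi [Don], [Iz]. Threefolds of bidegree $(2,2)$ are used as in [V2] and [FV2]. The Lagrangians of section 5 are those of the theory of EPW sextics [OG], and their relation to such threefolds is taken from [IKKR]. Section 7 combines the linear system of [FV2], the parity argument of [V1], and Iliev's idea [Il] of describing a theta divisor by sections of a conic bundle over plane cubics.

\begin{remark}
We do not decide whether $\cT_5$ is rational. We work over $\CC$, whereas [V1] allows any characteristic other than 2 and 3.
\end{remark}

\section{Preliminaries on Prym varieties and notation}

Let $\pi:\tilde C\to C$ be a connected \'etale double cover of a curve of genus $g$, with involution $i$ and 2-torsion line bundle $\eta$. Such covers have an irreducible moduli space $\cR_g$, and the Prym map $\cR_g\to\cA_{g-1}$ is dominant for $g\le6$. We write $P\subset\Pic^0(\tilde C)$ for the Prym variety. By [M1], the line bundles $L$ with norm $\omega_C$ and $h^0(L)$ even form a translate $P^+$ of $P$. Those with $h^0(L)>0$ form a theta divisor $\Xi$, preserved by $i^*$. Tensoring a line bundle of norm $\omega_C$ by $\OO(x-ix)$ changes the parity of $h^0$.

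If $\Theta$ is symmetric, the map $x\mapsto 2x$ is generically injective on $\Theta$, since no non zero translation preserves $\Theta$. This gives a birational map from $\cT_4$ onto a prime divisor
$$\cT'\subset\cX_4 .$$
On a Prym variety it is the map $L\mapsto L\otimes i^*L^{-1}$. For $x,y\in\tilde C$ put
$$[x,y]:=\OO_{\tilde C}(x+y-ix-iy)\in P.$$
A reduced divisor $\delta=\pi(x)+\pi(y)$ defines two points $\pm[x,y]$ and $\pm[x,iy]$ of $P/\pm1$. We call them the \emph{points of $\delta$}. Until section 7 we assume $g=5$.

\begin{lemma}\label{points}
Assume $\pi(x)\ne\pi(y)$.\\
(1) If $\pi$ is general, $[x,y]$ determines the set $\{x,y\}$.\\
(2) One of the points of $\delta$ lies in $\cT'$ if and only if $\omega_C(-\delta)\cong N^2$ for some $N$ with $h^0(N)>0$.
\end{lemma}
\begin{proof}
(1) Let $[x,y]=[x',y']$. Remove from $x+y+ix'+iy'$ the fibres of $\pi$ it contains, and call the result $n$. If $n=0$ we are done. Otherwise $n-i^*n$ is the divisor of a function $\psi$, which we scale so that $i^*\psi=1/\psi$. Then $\psi+1/\psi$ is a function of degree at most 4 on $C$, and its fibres over $\pm2$ are divisible by two. By the Hurwitz formula such curves depend on at most 11 moduli.

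(2) Given $N$, the bundles $\pi^*N(x+y)$ and $\pi^*N(x+iy)$ are effective, have norm $\omega_C$ and have opposite parity. So one of them is in $\Xi$, and it maps to a point of $\delta$.

Conversely let $L\in\Xi$ and $L\otimes i^*L^{-1}=[x,y]$. Then $L(-x-y)$ is $i$-invariant, so it is $\pi^*N$ with $N^2\cong\omega_C(-\delta)$. Suppose that neither $N$ nor $N\otimes\eta$ has sections. Then $h^0(\pi^*(N(\delta)))=2$ by Riemann--Roch, so $H^0(L)=H^0(\pi^*(N(\delta)))$. This space is $i$-invariant, hence it is contained in $H^0(\pi^*N)=0$, a contradiction.
\end{proof}

Let $\Gamma_{00}\subset H^0(A,2\Theta)$ be the space of sections vanishing to order at least 4 at the origin. We use the following results of [Don, \S5] and [Iz].

\begin{theorem}[Donagi, Izadi]\label{DI}
Let $A$ be general in $\cA_4$.\\
(1) $\Gamma_{00}$ has dimension 5 and defines a rational map $A\dashrightarrow\PP\Gamma_{00}^*$ of degree 128.\\
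(2) There is a smooth cubic threefold in $\PP\Gamma_{00}$ with the following property. For $\pi$ general in the fibre of the Prym map over $A$, the divisors of $\PP\Gamma_{00}$ containing all the points $[x,y]$ form a line of this cubic. The resulting map from the fibre to the Fano surface has degree 2.
\end{theorem}

The spaces $\PP\Gamma_{00}^*$ form a 14-dimensional family $\cB$ over an open set of $\cA_4$, and (1) gives a map of degree 64
$$h:\cX_4\dashrightarrow\cB .$$
Let $\cQ$ be the moduli space of pairs $(\pi,\Pi)$, where $\Pi$ is a pencil of quadrics containing the canonical model of a non trigonal curve $C$. It is irreducible of dimension 14.

\begin{lemma}\label{gamma}
There is a map $\gamma:\cQ\dashrightarrow\cB$ of degree 54, regular over a dense open set of $\cR_5$, with the following properties.\\
(1) Over this open set, $h$ sends both points of $\delta$ to $\gamma(\pi,\Pi)$, where $\Pi$ is the pencil of quadrics containing $C$ and the line $\langle\delta\rangle$.\\
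(2) $\gamma$ contracts no divisor that dominates $\cR_5$.
\end{lemma}
\begin{proof}
Let $\pi$ be general. Choose a theta characteristic $\theta$ on $C$ with $h^0(\pi^*\theta)=0$. The theta divisor of $\Pic^0(\tilde C)$ defined by $\pi^*\theta$ misses the origin and cuts out $2\Theta$ on $P$, with $\Theta$ symmetric. Let $\Delta,\Delta'\subset\tilde C\times\tilde C$ be the diagonal and the graph of $i$. By Fay's trisecant formula [Fa], the pull-back of $\OO_P(2\Theta)$ by $(x,y)\mapsto[x,iy]$ is
$$(\omega_{\tilde C}\boxtimes\omega_{\tilde C})(2\Delta-2\Delta').$$
The equation of $2\Theta$ becomes a bidifferential with constant non zero biresidue along $\Delta$. The involutions $(x,y)\mapsto(y,x)$ and $i\times i$ preserve its divisor and its biresidue, so they preserve it. Both induce $-1$ on $P$, and all sections of $2\Theta$ are even. Hence they preserve the pull-back of every section.

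An element of $\Gamma_{00}$ therefore pulls back to a sum $s_++s_-$ vanishing on $\Delta$ and $\Delta'$, with $s_+\in\Sym^2H^0(\omega_C)$ and $s_-\in\Sym^2H^0(\omega_C\otimes\eta)$. So both $s_+$ and $s_-$ vanish on $\Delta$. The multiplication $\Sym^2H^0(\omega_C\otimes\eta)\to H^0(\omega_C^2)$ is the codifferential of the Prym map [B1], so it is injective and $s_-=0$.

We obtain a linear map from $\Gamma_{00}$ to the 3-dimensional space of quadrics containing $C$. It is onto by Theorem \ref{DI}(2). Define $\gamma(\pi,\Pi)$ to be the inverse image of $\Pi$, a hyperplane of $\PP\Gamma_{00}$. Property (1) holds because $s_+(\pi x,\pi y)=0$ exactly when the quadric $s_+$ contains $\langle\delta\rangle$.

Over $A$, the space $\cQ$ maps with degree 2 to the pairs formed by a line of the cubic threefold and a hyperplane containing it. A general hyperplane contains 27 lines, so $\gamma$ has degree 54. Only finitely many hyperplane sections, the cones, contain a one-parameter family of lines. This gives (2).
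\end{proof}

Let $\Sigma$ be a smooth quartic del Pezzo surface and let $C\in|-2K_\Sigma|$ be smooth. A \emph{tritangent} is a divisor $\Gamma\in|-K_\Sigma-l|$, for some line $l\subset\Sigma$, which cuts on $C$ a divisor divisible by two.

\begin{lemma}\label{K3}
Let $(\Sigma,C)$ be very general in an irreducible family with 13 moduli, and assume that it has an irreducible tritangent. Then it has no other tritangent, and no line of $\Sigma$ is tangent to $C$.
\end{lemma}
\begin{proof}
The double cover of $\Sigma$ branched along $C$ is a K3 surface. By the Torelli theorem its Picard number is at most $20-13=7$. So the anti-invariant part of its Picard group has rank at most one.

Consider a smooth rational curve of degree $d$ in $\Sigma$ cutting an even divisor on $C$. Its inverse image splits as $R+R'$, with $(R-R')^2=-4-2d$. For the given tritangent $\Gamma$ we get $-10$, so $R-R'$ generates the anti-invariant lattice. A tangent line would give $-6$, which is impossible.

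Consequently each system $|-K_\Sigma-l|$ maps $C$ to a plane sextic with five ordinary nodes. A reducible tritangent would correspond to a line tangent to both branches of a node, so there is none. Let $\Gamma_1\in|-K_\Sigma-l_1|$ be an irreducible tritangent, with inverse image $R_1+R_1'$. We may assume $R_1-R_1'\sim R-R'$. Since $\Gamma\cdot\Gamma_1=2+l\cdot l_1\le3$, we have $4R\cdot R_1=2\Gamma\cdot\Gamma_1-10<0$. Hence $R=R_1$.
\end{proof}

\section{Cubic surfaces and nodal threefolds in $\PP^2\times\PP^2$}

Let $U$ be a 3-dimensional vector space with a volume form, and $\PP^2=\PP U$. A cubic form $f$ with smooth zero locus $E_f$ gives, by residue, a differential on $E_f$. So it gives a Weierstrass function $\wp_f$ on $\Pic^0(E_f)$, and $\wp_{cf}=c^2\wp_f$. The following formula is a case of one of Frobenius, see [Du].

\begin{lemma}\label{frob}
Let $p=(1:0:0)$ and $x=(0:1:0)$, and let $f=\sum f_{jk}X^jY^k$ be a smooth cubic through $p$ and $x$. Then
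$$12\,\wp_f(x-p)=f_{11}^2+8f_{20}f_{02}-4f_{21}f_{01}-4f_{12}f_{10}.$$
Up to a scalar, this is the only quadratic form on the space of cubics through $p,x$ that is invariant under the stabilizer of $p$ and $x$ in $SL(U)$.
\end{lemma}
\begin{proof}
Invariance under the diagonal torus allows only these four monomials. Invariance under the translations of $X$ and $Y$ then fixes the ratios of their coefficients.

To prove the formula we may take $f$ general and translate so that $f_{20}=f_{02}=0$. Put $w=\partial f/\partial Y$. The differential is $dX/w$, and
$$w^2=f_{21}^2X^4+2f_{21}f_{11}X^3+cX^2+\cdots,\qquad c=f_{11}^2+2f_{21}f_{01}-4f_{12}f_{10}.$$
The usual reduction of a quartic to Weierstrass form gives the $\wp$-function with pole at $p$ as $\frac12f_{21}(w+f_{21}X^2+f_{11}X)+\frac c{12}$. At $x$ we have $X=0$ and $w=-f_{01}$.
\end{proof}

Let $\YY$ be the moduli space of ordered sets $p=(p_1,\dots,p_6)$ of general points of $\PP^2$. We shrink it when needed. Let $S$ be the blow-up of the six points, with exceptional lines $e_j$, and let $H$ be the class of a line of $\PP^2$. We identify
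$$V:=H^0(-K_S)$$
with the space of cubics through the six points. For $f\in V$ the residue differential, and so $\wp_f$, depends only on $S$ and $f$. The Weyl group $W=W(E_6)$, of order 51840, acts freely on $\YY$ by changing the marking of $S$, see [Dol, Ch.~9].

\begin{definition}
$\DD$ is the vector bundle over $\YY$ of the pairs $(p,Q)$ with $Q\in\Sym^2V^*$. The group $W$ acts on it by changing the marking and keeping $(S,Q)$ fixed.
\end{definition}

Let $W'=W(D_5)$ be the stabilizer of $e_6$, and $\mathfrak S_5\subset W'$ the group permuting $p_1,\dots,p_5$. Let $\sigma$ be the reflection in the root $2H-\sum e_j$. It commutes with $\mathfrak S_5$. Since $W'$ is a maximal subgroup, $W'$ and $\sigma$ generate $W$.

We recall the determinantal description of $S$, see [Dol, \S9.3]. The linear syzygies of $V$ form a 3-dimensional space $U'$ and define a surjection
$$\mu:U\otimes U'\to V .$$
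For $x\ne p_j$, it maps $x\otimes U'$ isomorphically onto the space $V(-x)$ of the cubics of $V$ through $x$. Its kernel meets $\PP U\times\PP U'$ transversally in six points $w_j=(p_j,q_j)$. The surface $S\subset\PP V^*$ has equation $\det(z\circ\mu)=0$. The left and right kernels of $z\circ\mu$ give two blow-downs of $S$, whose markings $p$ and $q$ differ by $\sigma$.

Conversely, five general points of $\PP^2\times\PP^2$ span a general $\PP^4\subset\PP^8$, which determines $\mu$ and the sixth point. So $p\mapsto(w_1,\dots,w_5)$ is a birational map from $\YY$ to $(\PP^2\times\PP^2)^5/PGL(3)^2$.

For $(p,Q)\in\DD$ put
\begin{equation}\label{F}
F(x,y):=\wp_f(x-p_6)-Q(f),\qquad f=\mu(x\otimes y).
\end{equation}
By Lemma \ref{frob} this function is bihomogeneous of degree $(2,2)$ and regular for $x\ne p_6$. So it is a polynomial. It is singular at $w_1,\dots,w_5$.

\begin{proposition}\label{verra}
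For general $p$, formula \eqref{F} identifies $\Sym^2V^*$ with the set of the divisors of bidegree $(2,2)$ that are singular at $w_1,\dots,w_5$ and do not contain $w_6$. So $\DD$ is birational to the moduli space of such divisors with five ordered general singular points. The involution $\sigma$ exchanges the two factors.
\end{proposition}
\begin{proof}
For general $f\in V$, the curve $\{\mu(x\otimes y)\in\CC f\}$ projects isomorphically onto $E_f$. On it $\mu=\lambda f$, where $\lambda$ is a section of $\OO(1,1)$ with divisor $w_1+\dots+w_6$. Moreover $F=\lambda^2(\wp_f-Q(f))$, where the origin is $w_6$. In particular $F(w_6)\ne0$.

Let $F'$ be a form singular at $w_1,\dots,w_5$ and vanishing at $w_6$. Then $F'/\lambda^2$ has at most one simple pole on the curve, so it is constant. Thus $F'=Q'\circ\mu$ for a rational function $Q'$ on $V$, homogeneous of degree 2. Every $f\in V$ has the form $\mu(x\otimes y)$, so $Q'$ has no poles and is a quadratic form. This proves the first two assertions.

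The formula $F=\lambda^2(\wp_f-Q(f))$ involves only the curve, its origin and its differential up to sign. The two projections give two isomorphisms of the curve with the plane section $f=0$ of $S$. Since $f$ is general, they give the same differential up to sign. This proves the last assertion.
\end{proof}

\begin{definition}
A point of $\DD$ is \emph{good} if the only singularities of $F=0$ are ordinary nodes at $w_1,\dots,w_5$, and all fibres of both projections are conics of rank at least 2. The \emph{rank} of an irreducible hypersurface of $\Sym^2V^*$ is the rank of its conormal vector, an element of $\Sym^2V$, at a general point.
\end{definition}

\begin{lemma}\label{good}
Let $p$ be general. Then $(p,Q)$ is good for general $Q$. It is also good for $Q$ general in any hypersurface of rank at least 3.
\end{lemma}
\begin{proof}
We show that each way of failing defines a proper subset of $\Sym^2V^*$ whose divisorial components have rank at most 2.

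By Bertini's theorem a general $F$ has no further singular point. In a family of forms with a further singular point $w$, differentiating $F(w)=0$ gives $\dot Q(\mu(w))=0$. So the rank is 1.

The components of $\mu$ are local coordinates at $w_j$. Hence the singularity at $w_j$ is degenerate when $\det(Q-Q_j)=0$, for a fixed form $Q_j$. The rank is again 1.

Since $\sigma$ is linear on the fibres of $\DD$, it remains to treat the first projection. For $x\ne p_j$, the form $F(x,\cdot)$ is an arbitrary conic as $Q$ varies. It has rank at most 1 on an irreducible locus of codimension 3. A general conormal space of this locus is $\Sym^2K$, for a 2-dimensional $K\subset V$. As $x$ varies, these loci sweep out a proper subset, which has rank at most 2 if it is a hypersurface.

Finally, $F(p_j,\cdot)$ varies by arbitrary conics singular at $q_j$, so it has rank at least 2 in general. It depends only on the restriction of $Q$ to the 2-dimensional space $\mu(p_j\otimes U')$, which gives the required bound.
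\end{proof}

Let $(p,Q)$ be good, and let $\bar C\subset\PP U$ be the discriminant sextic of the first projection. Its only singularities are nodes at $p_1,\dots,p_5$. These are not collinear, so $\bar C$ is irreducible. Its normalization $C$ is a canonical curve of genus 5, lying on the quartic del Pezzo surface $\Sigma$ obtained from $S$ by contracting $e_6$. The symmetric matrix of $F$ gives
\begin{equation}\label{res}
0\to\OO_{\PP^2}(-2)^3\to\OO_{\PP^2}^3\to\bar\eta(2)\to0,
\end{equation}
where $\bar\eta$ defines the \'etale double cover of $\bar C$ parametrizing the lines of the singular fibres [B1]. Let $\eta$ be its pull-back to $C$.

By \eqref{res}, $H^0(\bar\eta(3))$ is the space of forms of bidegree $(1,1)$. Its subspace $H^0(\omega_C\otimes\eta)$ consists of those vanishing at $w_1,\dots,w_5$. Thus
\begin{equation}\label{prymcan}
H^0(\omega_C\otimes\eta)=V^* .
\end{equation}
In particular $\eta$ is non trivial, and the Prym-canonical map sends $x$ to $\mu(x\otimes y)$, where $y$ is the vertex of the conic over $x$. The cover $\pi$ defined by $\eta$ and the pencil of quadrics containing $\Sigma$ give a map
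$$\nu:\DD\dashrightarrow\cQ .$$

\begin{proposition}\label{nu}
The map $\nu$ is $W'$-invariant and has finite fibres on the good locus. It is dominant, of degree at most $1920\cdot32$.
\end{proposition}
\begin{proof}
The conic over a general $x\in S$ is the form $f\mapsto\wp_f(x-e_6\cdot E_f)-Q(f)$ on $V(-x)$. It depends only on $(S,Q,e_6)$, which gives the invariance. Given $(\pi,\Sigma)$, there are 1920 choices for $(e_1,\dots,e_5)$ and then 32 choices for $\bar\eta$. The symmetric resolution \eqref{res} is determined by $\bar\eta$ up to congruence [B2], so $F$ is determined. Finally $\dim\DD=\dim\cQ=14$.
\end{proof}

\section{The 64 points attached to a pair $(S,Q)$}

Put $\beta=\gamma\circ\nu:\DD\dashrightarrow\cB$. It is dominant, and
\begin{equation}\label{deg}
\deg\beta\le54\cdot1920\cdot32=64\,|W| .
\end{equation}

\begin{definition}
$\Omega$ is the set of the rational maps $a:\DD\dashrightarrow\cX_4$ such that $h\circ a=\beta$.
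\end{definition}

The elements of $\Omega$ are the embeddings of $\CC(\cX_4)$ in $\CC(\DD)$ over $\CC(\cB)$. So there are at most 64 of them.

Let $j\le5$. Over the node $p_j$, the double cover of $\bar C$ glues a point $x\in\tilde C$ to a point $y$. Put $a_j=\pm[x,iy]$ and $a_j'=\pm[x,y]$. These are the two points of $C\cdot e_j$, and they define elements of $\Omega$ by Lemma \ref{gamma}.

The group $W'$ is transitive on the 16 lines $l\subset\Sigma$. So the two points of $C\cdot l$ define elements of $\Omega$ for every $l$. By Lemma \ref{points}(1) we obtain a $W'$-invariant subset
$$\Omega'\subset\Omega$$
with 32 elements. They are regular on the good locus, because a rational section of a finite cover of a normal variety is regular.

\begin{lemma}\label{swap}
We have $a_j\circ\sigma=a_j$. Hence $\beta$ is $W$-invariant and $W$ acts on $\Omega$.
\end{lemma}
\begin{proof}
Deform a general $F$ in a general pencil $F+sF'$ of forms of bidegree $(2,2)$. For small $s\ne0$, the Prym varieties of the two discriminants are both isomorphic to the intermediate Jacobian of the threefold, see [B1], [V2].

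Each of the two families of Prym varieties extends to a semiabelian family over $s=0$. For the first projection the central fibre is the extension of $P$ by $(\CC^*)^5$ with classes $a_1,\dots,a_5$. All five nodes are smoothed to first order, so the monodromy form on the character lattice $\mathbf Z^5$ is a multiple of the standard form. The same holds for the second projection, with classes $a_j\circ\sigma$.

By the uniqueness of the semiabelian extension and of its polarized degeneration data [FC, Ch.~I--III], the central fibres are isomorphic, compatibly with the polarizations and the monodromy forms. An isometry of $\mathbf Z^5$ is a signed permutation. So $\sigma$ permutes $a_1,\dots,a_5$. This permutation commutes with $\mathfrak S_5$, hence it is trivial. Therefore $\beta=h\circ a_5$ is invariant under $\sigma$, as well as under $W'$.
\end{proof}

We use some standard facts on $W$, see [At]. A subgroup of index less than 36 has index 1, 2 or 27. Those of index 27 are the stabilizers of the lines of $S$. The stabilizer of a pair of opposite roots has index 36 and is the normalizer of a reflection subgroup $W(A_5)$. The orbits of $W'$ on the 36 pairs have lengths 16 and 20.

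\begin{proposition}\label{model}
(1) $\Omega'$ is the union of two $W'$-orbits, each isomorphic to the set of the 16 lines of $\Sigma$.\\
(2) $\Omega$ is the union of three $W$-orbits: one isomorphic to the 36 pairs of roots, one isomorphic to the 27 lines, and a fixed element $a_0$.\\
(3) $a_0$ induces a birational map $\DD/W\dashrightarrow\cX_4$.
\end{proposition}
\begin{proof}
The stabilizer of $e_5$ in $W'$ is $W(A_4)$, a symmetric group on five letters. It permutes $a_5$ and $a_5'$. The reflection exchanging $p_1$ and $p_2$ fixes both, so the whole group does. This proves (1).

By Lemma \ref{swap}, $a_5$ is fixed by the group $W(A_5)$ generated by $W(A_4)$ and $\sigma$. This group has index 72. So the length of the orbit of $a_5$ divides 72 and lies between 16 and 64. Hence it is 36. The stabilizer contains $W(A_5)$ with index two, so the orbit is the set of the pairs of roots.

This orbit contains only one $W'$-orbit of length 16, so it does not contain $a_5'$. The orbit of $a_5'$ then has length between 16 and 28, so its length is 27.

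We have found 63 elements of $\Omega$. A separable polynomial of degree 64 with 63 roots in a field has all its roots there. So there is one more element $a_0$, and it is fixed by $W$. Finally \eqref{deg} gives $\deg a_0\le|W|$, which proves (3).
\end{proof}

Thus $\cX_4$ is birational to a vector bundle over the moduli space of cubic surfaces. The next two sections locate $\cT'$ in this model.

\section{Conics, Lagrangians and a divisor in $\DD$}

Let $G=\Sym^2U$. The wedge product is a symplectic form on $\wedge^3G$. A non zero vector $v\in G$ and a 3-dimensional subspace $B\subset G$ define Lagrangians
$$\Lambda_v=v\wedge(\wedge^2G),\qquad \Lambda_B=(\wedge^2B)\wedge G .$$
For $x\in U$ put $\rho_x=xu_1\wedge xu_2\wedge xu_3$, where $u_1,u_2,u_3$ is a unimodular basis of $U$. Define
$$\phi:\wedge^3G\to\Sym^3U^*,\qquad \phi(\alpha)(x)=\alpha\wedge\rho_x .$$
The vectors $\rho_x$ are pairwise orthogonal. They span a Lagrangian $\Lambda_\infty\cong\Sym^3U$, which is the kernel of $\phi$. It has a unique $SL(U)$-invariant complement $\Lambda_0$, which is Lagrangian because it is not self-dual. Writing $\alpha=\alpha_0+\alpha_\infty$, we get an invariant quadratic form $\alpha\mapsto\alpha_0\wedge\alpha_\infty$.

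On any Lagrangian $\Lambda$ this form descends to $\phi(\Lambda)$. In this way Lagrangians correspond bijectively to spaces of cubics endowed with a quadratic form. We use two facts of linear algebra:

$\circ$ $\Lambda\cap\Lambda_\infty$ is the annihilator of $\phi(\Lambda)$;\\
$\circ$ $\phi(\Lambda\cap\Lambda')$ is the kernel of the difference of the two forms on $\phi(\Lambda)\cap\phi(\Lambda')$.

A non degenerate $\kappa\in G$ is a smooth conic in the dual plane. It is the conic of jumping lines of a unique stable rank two bundle $\cE_\kappa$ on $\PP^2$ with $c_1=0$ and $c_2=2$. Every such stable bundle arises in this way. Moreover $\cE_\kappa$ has no cohomology, and $\cE_\kappa(1)$ is globally generated with four sections. See [OSS, II.4.3].

\begin{lemma}\label{lag}
For a suitable scaling of the symplectic form, the following holds.\\
(1) For distinct points $x,x'$, the Lagrangian $\Lambda_{xx'}$ corresponds to the space of the cubics through $x$ and $x'$, with the form $\wp_f(x-x')$.\\
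(2) For non degenerate $\kappa$, the Lagrangian $\Lambda_\kappa$ corresponds to a quadratic form $Q_\kappa$ on the space of all cubics. For general $f$ we have $\cE_\kappa|_{E_f}\cong L\oplus L^{-1}$ and $Q_\kappa(f)=\wp_f(L)$.
\end{lemma}
\begin{proof}
Up to a constant, $\phi(v_1\wedge v_2\wedge v_3)(x)$ is the determinant of the images of the $v_j$ in $\Sym^2(U/x)$. For $x=(X,Y,1)$ the images of the monomials are
$$\begin{array}{lll}
u_1^2\mapsto(1,0,0),&u_1u_2\mapsto(0,1,0),&u_2^2\mapsto(0,0,1),\\
u_1u_3\mapsto-(X,Y,0),&u_2u_3\mapsto-(0,X,Y),&u_3^2\mapsto(X^2,2XY,Y^2).
\end{array}$$
(1) By this table, $\phi(\Lambda_{u_1u_2})$ is spanned by the eight monomials other than $X^3$ and $Y^3$. By Lemma \ref{frob} the form on it is a constant multiple of $\wp_f(u_1-u_2)$. If the constant were zero, every $\Lambda_{xx'}$ would meet $\Lambda_0$ in dimension 8. Two of them would then meet in dimension at least 6, whereas $\Lambda_v\cap\Lambda_{v'}=v\wedge v'\wedge G$ has dimension 4. So we can scale the constant to be 1.

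(2) Let $f$ be general. The bundle $\cE_\kappa|_{E_f}$ has no cohomology, so it is semistable and contains a line bundle $L$ of degree 0. In the 6-dimensional space $H^0(\cE_\kappa(1)|_{E_f})$, the subspaces $H^0(L(1))$ and $H^0(\cE_\kappa(1))$ have dimensions 3 and 4, so they meet. Hence $E_f$ contains the zero scheme $Z$ of a section of $\cE_\kappa(1)$, and $L=\OO_{E_f}(Z-H)$.

The pairs $(Z,f)$ with $Z\subset E_f$ form an irreducible family, so we may take such a pair general. Then $Z$ is a triangle $u_1,u_2,u_3$ and $f$ is a general cubic through it. In particular $L^2\ne\OO$, so $\cE_\kappa|_{E_f}\cong L\oplus L^{-1}$. The sides of the triangle are jumping lines. Therefore $\kappa$ lies in
$$B=\langle u_2u_3,\ u_1u_3,\ u_1u_2\rangle,$$
and its three coordinates are non zero.

By the table, $\phi(\Lambda_B)$ is the 7-dimensional space of the cubics through $Z$. The kernel is spanned by the three vectors $\rho_{u_j}$. They span the diagonal matrices in $\Lambda_B/\wedge^3B\cong\operatorname{Hom}(B,G/B)$. For $v\in B$, the 7-dimensional space $v\wedge B\wedge G\subset\Lambda_v\cap\Lambda_B$ corresponds to the matrices that kill $v$.

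No non zero diagonal matrix kills $\kappa$, so $\Lambda_\kappa\cap\Lambda_B$ maps onto the cubics through $Z$. Now $\phi(\Lambda_\kappa)$ is an $SO(\kappa)$-module. The space of all cubics is the sum of two irreducible modules, of dimensions 3 and 7, and the cubics through $Z$ are not a submodule. So $\phi(\Lambda_\kappa)$ is the whole space. Moreover $Q_\kappa$ agrees with the form of $\Lambda_B$ on the cubics through $Z$.

Let $r$ be the third point of $E_f$ on the line $u_1u_2$, and take $v=u_3r\in B$. The diagonal matrices killing $v$ form a 1-dimensional space. So $\Lambda_v\cap\Lambda_B$ maps onto the 6-dimensional space of the cubics through $Z$ and $r$, which contains $f$. By (1), $Q_\kappa(f)=\wp_f(u_3-r)=\wp_f(L)$.
\end{proof}

Let $(p,\kappa)$ be general and let $\cE$ be the pull-back of $\cE_\kappa$ to $S$. The bundle $\cE_\kappa$ is trivial on a general line. So it is trivial on a general pair of lines, and hence on a general conic. Thus $\cE$ is trivial on all 27 lines of $S$.

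For any other marking, $\cE$ is therefore the pull-back of a bundle on the plane. This bundle has $c_1=0$, $c_2=2$ and no sections, so it is $\cE_{\kappa'}$ for a unique conic $\kappa'$. This defines a birational action of $W$ on $\YY\times\PP G$. By Lemma \ref{lag}(2), the form $Q_\cE:=Q_\kappa|_V$ depends only on $(S,\cE)$.

\begin{definition}
$\MM:=(\YY\times\PP G)/W$ is the 9-dimensional moduli space of the pairs $(S,\cE)$. Moreover $\TT\subset\DD$ is the closure of the set of the pairs
$$(p,\ Q_\cE+z^2),\qquad z\in V^* .$$
\end{definition}

The variety $\TT$ is irreducible and $W$-invariant, and it dominates $\YY$.

\begin{proposition}\label{rank3}
The general fibre of $\TT\to\YY$ is a hypersurface of rank 3.
\end{proposition}
\begin{proof}
Identify the space of cubics with $\Lambda_\kappa\cong\wedge^2(G/\kappa)$ by means of $\phi$. The decomposable bivectors form a 6-dimensional family of cubic curves. So only finitely many of them pass through six general points. Hence, for general $z$, the 3-dimensional space $K=\ker z\subset V$ contains no non zero decomposable bivector.

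Consider the differential of $(\kappa,z)\mapsto Q_\kappa|_V+z^2$. Its image contains $z\cdot V^*$. Up to a constant, the derivative of $Q_\kappa$ in the direction $v$ is the form $b\mapsto v\wedge\kappa\wedge b\wedge b$. So the annihilator of the image is the kernel of the wedge product
$$\Sym^2K\to\wedge^4(G/\kappa).$$
This kernel is non zero, since the two dimensions are 6 and 5.

Suppose that it contains a product $bb'\ne0$. The bivector $b$ has rank 4, and $b\wedge b'=0$ forces $b'$ to lie in $\wedge^2$ of the 4-dimensional support of $b$. Then the pencil $\langle b,b'\rangle$ contains a decomposable bivector, a contradiction. So all non zero elements of the kernel have rank 3. Since every pencil of conics has a singular member, the kernel has dimension one.
\end{proof}

\begin{proposition}\label{tau}
There is a dominant map $\tau:\DD\dashrightarrow\DD$ that commutes with $\mathfrak S_5$, satisfies $\beta\circ\tau=\beta$, and has the following properties.\\
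(1) $\tau$ is regular at a general point of $\TT$, and $\tau(\TT)$ is a divisor whose general point is good.\\
(2) For general $(p,\kappa,z)$, the sextic of $\tau(p,Q_\kappa|_V+z^2)$ has an everywhere tangent line missing its nodes. The plane of the sextic depends only on $p$. The line determines $\kappa$ modulo $p_6U$, up to a scalar.
\end{proposition}
\begin{proof}
\emph{Construction.} Let $\Lambda$ be the Lagrangian corresponding to $(V,Q)$. We have
$$\Lambda\cap\Lambda_\infty=I:=\langle\rho_{p_1},\dots,\rho_{p_6}\rangle .$$
So $\Sym^2V^*$ is an affine chart of the Lagrangian Grassmannian $\mathbb G$ of $I^\perp/I$. Put $B=p_6U$ and choose a complement $B'$ of $B$ in $G$. Then $\Lambda/\wedge^3B$ is a Lagrangian in
$$(\wedge^2B\otimes B')\oplus(B\otimes\wedge^2B').$$
If $\Lambda\cap\Lambda_B=\wedge^3B$, it is the graph of a quadratic form $Q^\flat$ on $B\otimes\wedge^2B'$. In this case we put
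$$F^\flat(x,\omega)=Q^\flat(p_6x\otimes\omega).$$
This is a form of bidegree $(2,2)$ on $\PP U\times\PP(\wedge^2(G/B))$. A change of $B'$ changes $Q^\flat$ by $2\times2$ minors, so it does not change $F^\flat$.

For $j\le5$ write $\rho_{p_j}=v\wedge(b_1'+b_1)\wedge(b_2'+b_2)$, with $v=p_6p_j$, $b_k\in B$ and $b_k'\in B'$. Its component in $B\otimes\wedge^2B'$ is $w_j^\flat=v\otimes(b_1'\wedge b_2')$. Its component in $\wedge^2B\otimes B'$ is orthogonal to $v\otimes\wedge^2B'$ and to $B\otimes(b_1'\wedge b_2')$. Hence $F^\flat$ is singular at $w_j^\flat$.

These five points are general. Indeed their first coordinates are $p_1,\dots,p_5$. Since $G/B=\Sym^2(U/p_6)$, their second coordinates lie on a conic identified with $\PP(U/p_6)$, and they are the projections of $p_1,\dots,p_5$ from $p_6$. Five general points of $\PP^1$ arise in this way, since they impose five linear conditions on a linear map $U\to\CC^2$.

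In particular the $w_j^\flat$ are independent, that is, $I\cap\Lambda_B=\wedge^3B$. So the condition $\Lambda\cap\Lambda_B=\wedge^3B$ defines a second affine chart of $\mathbb G$. On this chart $F^\flat$ runs bijectively through an affine space. Its direction is the symmetric square of the space of the bilinear forms vanishing at the five points.

\emph{The first discriminant.} For $x\ne p_j$ we have
$$\ker F^\flat(x,\cdot)\cong(\Lambda\cap\Lambda_{p_6x})/\wedge^3B\cong\ker F(x,\cdot).$$
The first isomorphism follows from the definition of $Q^\flat$, and the second from Lemma \ref{lag}(1). So, for general $Q$, the forms $F^\flat$ and $F$ have the same discriminant $\bar C$.

Since $\bar C$ has only five singular points, $F^\flat$ is not singular at the sixth point determined by the $w_j^\flat$. So the affine space above does not contain 0. Proposition \ref{verra} now identifies the second chart with a fibre of $\DD$. We obtain a dominant map
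$$t:\DD\dashrightarrow\DD,\qquad F\mapsto F^\flat,$$
which commutes with $\mathfrak S_5$ and is a change of chart of $\mathbb G$ on each general fibre.

The quotient of $B\otimes\wedge^2B'$ by the span of the $w_j^\flat$ is $\Lambda/I=V$. By the isomorphisms above and \eqref{prymcan}, $F$ and $F^\flat$ give the same Prym-canonical map $C\to\PP V$. Prym-canonical systems on a non hyperelliptic curve have no base points, so $F$ and $F^\flat$ give the same $\eta$. Hence $\nu\circ t=\nu$. We put $\tau=\sigma\circ t$. Then $\beta\circ\tau=\beta$ by Lemma \ref{swap}.

\emph{Proof of (1).} The cotangent space of $\mathbb G$ at $\Lambda$ is $\Sym^2(\Lambda/I)$. So the rank of a hypersurface does not depend on the chart. The complement of a chart is a hypersurface of rank 1. Now apply Proposition \ref{rank3} and Lemma \ref{good}.

\emph{Proof of (2).} If $Q=Q_\kappa|_V+z^2$, the space $K=\Lambda\cap\Lambda_\kappa$ has dimension 3. Choose $B'$ containing $\kappa$. Since $K$ is orthogonal to $\wedge^3B$, we have
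$$K\subset(\wedge^2B\otimes\kappa)\oplus\big(B\otimes(\kappa\wedge B')\big).$$
These two summands are orthogonal, and $K$ projects injectively to the second. So the restriction of $Q^\flat$ to the 6-dimensional space $B\otimes(\kappa\wedge B')$ factors through a 3-dimensional quotient.

For $\omega$ on the line $\PP(\kappa\wedge B')$, the matrix of $F^\flat(\cdot,\omega)$ is therefore ${}^tm(\omega)\,c\,m(\omega)$. Here $c$ is a constant $3\times3$ matrix and $m$ is linear in $\omega$. So the second discriminant of $F^\flat$ restricts to a square on this line. As $\kappa$ varies the line is general, so it misses the nodes, which depend only on $p$.
\end{proof}

\section{The rationality result}

Let $(\pi,\Sigma)$ be a very general point of $\nu\tau(\TT)$. By Propositions \ref{tau} and \ref{nu}, this locus is a divisor in $\cQ$. Moreover $(\Sigma,C)$ has an irreducible tritangent in $|-K_\Sigma-l_0|$, where $l_0$ is the line of $\Sigma$ fixed by $\mathfrak S_5$. So Lemma \ref{K3} applies to $(\Sigma,C)$.

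\begin{lemma}\label{dom}
The divisor $\nu\tau(\TT)$ dominates $\cR_5$.
\end{lemma}
\begin{proof}
The divisor $\delta=C\cdot l_0$ determines $\Sigma$. So if the lemma fails, there is a non hyperelliptic curve $C$ such that $\omega_C(-\delta)$ has an effective square root for general $\delta\in C^{(2)}$. The square roots form an \'etale cover of $C^{(2)}$. It is connected, because $\pi_1(C^{(2)})\to\pi_1(JC)$ is onto. So all square roots are effective, for all $\delta$. This is false for the square root $\theta(-x)$ of $\omega_C(-2x)$, where $\theta$ is a theta characteristic without sections.
\end{proof}

\begin{proposition}\label{ident}
$\TT/W$ is birational to $\cT_4$.
\end{proposition}
\begin{proof}
The 32 elements of $\Omega'\circ\tau\subset\Omega$ are regular at a general point of $\TT$. By Lemmas \ref{points}(2) and \ref{K3}, one of the two elements attached to $l_0$ maps $\TT$ into $\cT'$. Call it $a$. By the same lemmas, no element attached to another line maps $\TT$ into $\cT'$. We claim that $a=a_0$.

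By Proposition \ref{model}, the lengths of the $\mathfrak S_5$-orbits are as follows:
$$\begin{array}{ll}
\text{on }\Omega'\circ\tau:&1,\,1,\,5,\,5,\,10,\,10,\\
\text{on the $W$-orbit of length 27:}&1,\,1,\,5,\,5,\,5,\,10,\\
\text{on the $W$-orbit of length 36:}&1,\,5,\,10,\,10,\,10.
\end{array}$$
So the $W$-orbit of length 27 contains an orbit of length 5 of $\Omega'\circ\tau$. Likewise the $W$-orbit of length 36 contains an orbit of length 10 of $\Omega'\circ\tau$.

If $a\ne a_0$, there is therefore $w\in W$ such that $a\circ w$ is an element of $\Omega'\circ\tau$ attached to a line other than $l_0$. Since $\TT$ is $W$-invariant, $a\circ w$ maps $\TT$ into $\cT'$. This contradiction proves the claim.

By Lemmas \ref{dom} and \ref{gamma}, $h(a_0(\TT))=\gamma\nu\tau(\TT)$ has dimension 13. So $a_0(\TT)$ is dense in $\cT'$. Thus the birational map $\DD/W\dashrightarrow\cX_4$ of normal varieties sends the prime divisor $\TT/W$ onto the prime divisor $\cT'$. Their local rings are discrete valuation rings of the same field, and one dominates the other. So they coincide, and so do their residue fields.
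\end{proof}

\begin{proposition}\label{product}
$\TT/W$ is birational to $\MM\times\PP^4$.
\end{proposition}
\begin{proof}
By Proposition \ref{rank3}, the map $(p,\kappa,\pm z)\mapsto(p,Q_\kappa|_V+z^2)$ is generically finite. Let $(\kappa,z)$ and $(\kappa',z')$ give the same very general point of $\TT$. By Lemma \ref{K3} they give the same line in Proposition \ref{tau}(2). So $\kappa'\in\langle\kappa,p_6U\rangle$. By symmetry the same holds for each $p_j$.

Since $\kappa$ is general, $\langle\kappa,p_jU\rangle\cap\langle\kappa,p_kU\rangle=\langle\kappa,p_jp_k\rangle$. Applying this to two different pairs of indices, we see that $\kappa'$ is proportional to $\kappa$. Then $z'=\pm z$, and the map is birational.

It is also $W$-equivariant. So $\TT/W$ is birational to the quotient by $\pm1$ of the vector bundle over $\MM$ with fibre $V^*$. Since $\CC^4/\pm1$ is rational, the result follows.
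\end{proof}

\begin{proposition}\label{pf}
$\MM\times\PP^3$ is rational.
\end{proposition}
\begin{proof}
The bundles $\cE$ and $\cE\otimes K_S$ have no cohomology. By [B2, Theorem B], $\cE\otimes\OO_S(1)$ is the cokernel of a skew $6\times6$ matrix of linear forms on $\PP V^*$. Since $\cE$ is simple, the matrix is unique up to congruence. This gives a 4-dimensional subspace $N_4\subset\wedge^2\CC^6$, up to $PGL(6)$, from which $(S,\cE)$ is recovered.

The stabilizer of $N_4$ is trivial, because $S$ has no automorphisms and $\cE$ is simple. Since $9+35=\dim Gr(4,15)$, the space $\MM$ is birational to $Gr(4,\wedge^2\CC^6)/PGL(6)$. The hyperplanes of $N_4$ form the projective bundle $\PP V$ over $\MM$. So $\MM\times\PP^3$ is birational to the quotient by $PGL(6)$ of the variety of flags
$$N_3\subset N_4\subset\wedge^2\CC^6 .$$
Take a decomposition $\CC^6=U_1\oplus U_2$ into 3-dimensional spaces and a general net $N_3\subset U_1\otimes U_2$. Its cokernel sheaf is the sum of two non isomorphic line bundles of degree 3 on a plane cubic, with spaces of sections $U_1$ and $U_2$. So $N_3$ determines $\{U_1,U_2\}$. Since $18+18=\dim Gr(3,15)$, a general net of skew forms has a unique such decomposition.

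We are reduced to the action of $K=(GL(U_1)\times GL(U_2))\rtimes\mathbf Z/2$ on the data
$$N_3\subset U_1\otimes U_2,\qquad [m_1+m_2+n],\quad m_j\in\wedge^2U_j,\ \ n\in(U_1\otimes U_2)/N_3 .$$
Put $N=N_3+\CC n$. The pair $o=([m_1],[m_2])$ is a point of $\PP U_1^*\times\PP U_2^*$. Let $N'\subset N$ be the net of the bilinear forms vanishing at $o$. Modulo the scalars of the two factors of $K$, the data can be chosen in four steps:

$\circ$ a point $o$ and a net $N'$ vanishing at it;\\
$\circ$ the point $N/N'$ of $\PP((U_1\otimes U_2)/N')$;\\
$\circ$ the hyperplane $N_3$ of $N$;\\
$\circ$ the non zero vector $m_1\otimes m_2\otimes n^{-2}$ of the line $\CC m_1\otimes\CC m_2\otimes(N/N_3)^{-2}$.

The first step amounts to a curve of genus one, cut out by $N'$, with a point $o$ and an unordered pair of line bundles $\OO(2o+r_1)$, $\OO(2o+r_2)$. A general such object has no automorphisms. Its moduli space is rational. Indeed, on $y^2=x^3+ax+b$ the divisor $r_1+r_2$ has equations $y=c_1x+c_3$ and $x^2+c_2x+c_4=0$. The $c_j$ are arbitrary and determine $a$ and $b$. So the moduli space is birational to $\PP(1,2,3,4)$.

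The scalars act trivially on the line in the last step. They also act trivially on the vector spaces in the second and third steps, once these are tensored by $\CC m_1\otimes\CC m_2\otimes(\wedge^6\CC^6)^{-1}$. So all these vector bundles descend to the quotients. Hence the full quotient is birational to $\PP(1,2,3,4)\times\PP^5\times\PP^3\times\CC^*$.
\end{proof}

Propositions \ref{ident}, \ref{product} and \ref{pf} give the first part of the main theorem.

\begin{theorem}
The universal theta divisor over $\cA_4$ is rational.
\end{theorem}

\section{The unirationality result}

In this section $S$ is the quintic del Pezzo surface, the blow-up of $\PP^2$ at four general points, with exceptional lines $e_1,\dots,e_4$. Four linear forms in general position on $\CC^3$ define a rank three bundle
$$M=\ker\Big(\OO_S(H)^3\to\bigoplus_{j=1}^4\OO_{e_j}\Big),\qquad\det M=\OO_S(-K_S).$$
By [FV2, \S\S1--2] we have $h^0(M)=5$ and $|\OO_{\PP(M)}(2)|=\PP^{15}$, where $\PP(M)$ is the bundle of the one-dimensional quotients. Moreover a general $X\in\PP^{15}$ is a conic bundle over $S$ whose discriminant is a smooth canonical curve $C\in|-2K_S|$. The lines of its singular fibres give a general point $\pi:\tilde C\to C$ of $\cR_6$.

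Let $E\in|-K_S|$ be general and put $M_E=M|_E$.

\begin{lemma}\label{stable}
$M_E$ is stable, and $H^0(M)$ defines a morphism $\PP(M_E)\to\PP^4$ that is birational onto its image.
\end{lemma}
\begin{proof}
The bundle $M_E(-H)\subset\OO_E^3$ has degree $-4$. Take a subbundle of rank $r=1$ or $2$, and let $M'$ be its saturation in $\OO_E^3$. We must show that the subbundle has degree at most $-r-1$.

If $M'$ is constant, at most $3-r$ of the four linear forms vanish on it, and the bound follows. Otherwise $\deg M'\le-2$, and only the case $r=2$, $\deg M'=-2$ remains. Then the equations of the fibres of $M'$ move in a pencil. This pencil contains at most two of the four forms, so the subbundle has degree at most $-4$.

Thus $M_E$ is stable of slope $5/3$, so it is globally generated and has five sections. The restriction $H^0(M)\to H^0(M_E)$ is injective, hence bijective. The image of $\PP(M_E)$ is a non degenerate hypersurface. Its degree times the degree of the map is 5, so the map is birational.
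\end{proof}

For $s\in E$ let $\Pi_s\subset\PP^4$ be the plane over $s$. Let $N\in\Pic^5(E)$ and $\psi\in\PP\operatorname{Hom}(M_E,N)=\PP^9$ be general. The stable bundle $M_E^*\otimes N$ is globally generated. So $\psi$ is surjective and defines a section $E'\subset\PP(M_E)$, which passes through a general point.

\begin{lemma}\label{quintic}
$E'$ is embedded in $\PP^4$ as an elliptic normal quintic. For general $s$, the scheme $E'\cap\Pi_s$ is one reduced point.
\end{lemma}
\begin{proof}
The kernel $K$ of $\psi$ has rank 2 and degree 0. By stability, $\operatorname{Ext}^1(M_E,N)=0$ and $\operatorname{Ext}^1(K,M_E)=\operatorname{Hom}(M_E,K)^*=0$. So the Quot scheme of $M_E$ is smooth at $\psi$, and its Kodaira--Spencer map $\operatorname{Hom}(K,N)\to\operatorname{Ext}^1(K,K)$ is onto. Hence $K$ is a general bundle of degree 0 and has no cohomology. Therefore $H^0(M)\cong H^0(N)$, which is the first assertion.

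By Lemma \ref{stable}, the map $\PP(M_E)\to\PP^4$ is an isomorphism over a general point of $E'$. So this point lies on only one plane $\Pi_s$, and $E'$ is not tangent to that plane there. No point lies on all the planes, because $\operatorname{Hom}(M_E,\OO_E)=0$. The second assertion follows.
\end{proof}

The quadrics of $\PP^4$ cut the complete system $|N^2|$ on $E'$. So the conic bundles $X\in\PP^{15}$ containing $E'$ form a $\PP^5$.

\begin{definition}
$\mathbb J$ is the family of the 4-tuples $(E,N,\psi,X)$ with $(E,N,\psi)$ as above and $E'\subset X$.
\end{definition}

It is irreducible of dimension $5+1+9+5=20$.

\begin{proposition}\label{J}
The map $\mathbb J\to\PP^{15}\times|-K_S|$ is dominant. For a general point of $\mathbb J$, the map $X\to S$ is smooth along $E'$.
\end{proposition}
\begin{proof}
The derivative of the equation of $X$ along the fibres is a section of the rank two bundle $\Omega_{\PP(M)/S}|_{E'}\otimes N^2$. The ideal of $E'$ in $\PP^4$ is generated by quadrics. So the sections obtained from these quadrics span a non zero subspace of every fibre. By Lemma \ref{quintic} they span the whole general fibre. Hence, for general $X\supset E'$, the derivative has no zeros.

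The normal bundle of $E'$ in the surface $X|_E$ is then
$$\det(K^*\otimes N)\otimes N^{-2}=N\otimes\OO_E(K_S).$$
This is a non trivial line bundle of degree 0, so $E'$ does not move in $X|_E$. The map is therefore generically finite, and both varieties have dimension 20.
\end{proof}

Thus, for a general point of $\mathbb J$, the cover $\pi$ is general and $E\cdot C$ is a general canonical divisor. Over each $s\in E\cap C$, the curve $E'$ meets exactly one line $\ell_s$ of the singular fibre. These ten lines form a divisor $d$ on $\tilde C$ with $\pi_*d=E\cdot C$.

\begin{definition}
$\mathbb J'$ is an irreducible component of the degree 10 cover of an open set of $\mathbb J$ obtained by choosing $s\in E\cap C$.
\end{definition}

\begin{proposition}\label{Jprime}
$\mathbb J'$ is rational.
\end{proposition}
\begin{proof}
Let $\mathbb L$ be the 17-dimensional family of the data $(E,N,\psi,s,\ell)$, where $s\in E$ and $\ell\subset\Pi_s$ is a line through the point of $E'$ over $s$. Write $N=\OO_E(-K_S)(r-s)$ with $r\in E$. The triples $(s,r,E)$ form an open set of a $\PP^3$-bundle over an open set of $S\times S$. The choices of $\psi$ and $\ell$ are projectivizations of vector bundles. So $\mathbb L$ is rational.

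Consider the map $\mathbb J'\to\mathbb L$ given by $\ell=\ell_s$. Since quadrics generate the ideal of $E'$, the line $\ell$ imposes two further conditions on $X\supset E'$ if $\ell\cap E'$ is a reduced point in $\PP^4$. In all cases it imposes at least one.

By Lemma \ref{quintic}, for each $(E,N,\psi)$ there are only finitely many pairs $(s,\ell)$ such that $\ell$ is secant or tangent to $E'$. So the part of $\mathbb J'$ over these pairs has dimension at most $15+4<20$. The rest of $\mathbb J'$ lies in the projectivization of a rank four vector bundle over an open set of $\mathbb L$. This has dimension 20, so $\mathbb J'$ is birational to it.
\end{proof}

\begin{theorem}
The universal theta divisor over $\cA_5$ is unirational.
\end{theorem}
\begin{proof}
A general point of $\mathbb J'$ gives two effective divisors on $\tilde C$,
$$d\qquad\text{and}\qquad d-\ell_s+i(\ell_s).$$
Both have norm $E\cdot C\in|\omega_C|$, and their parities are opposite. Let $d^+$ be the even one. Then $\OO_{\tilde C}(d^+)\in\Xi$, and we obtain a rational map $\mathbb J'\dashrightarrow\cT_5$.

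Fix a general $X$. By Proposition \ref{J}, the divisors $d^+$ move in a 5-dimensional family. The Prym variety is general in $\cA_5$, so $\Xi$ is smooth. Hence $h^0(L)=2$ for all $L\in\Xi$, see [M1]. The line bundles $\OO_{\tilde C}(d^+)$ therefore move in a 4-dimensional family, which is dense in $\Xi$. So the map is dominant, and the theorem follows from Proposition \ref{Jprime}.
\end{proof}

\begin{thebibliography}{IKKR}
\bibitem[At]{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, \emph{Atlas of finite groups}, Oxford, 1985.
\bibitem[B1]{B1} A. Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann. Sci. \'Ec. Norm. Sup\'er. 10 (1977), 309--391.
\bibitem[B2]{B2} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. 48 (2000), 39--64.
\bibitem[DSS]{DSS} M. Dittmann, R. Salvati Manni, N. Scheithauer, \emph{Harmonic theta series and the Kodaira dimension of $\cA_6$}, Algebra Number Theory 15 (2021), 271--285.
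\bibitem[Dol]{Dol} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge, 2012.
\bibitem[Don]{Don} R. Donagi, \emph{The fibers of the Prym map}, Contemp. Math. 136 (1992), 55--125.
\bibitem[Du]{Du} J. J. Duistermaat, \emph{Discrete integrable systems: QRT maps and elliptic surfaces}, Springer, 2010.
\bibitem[FC]{FC} G. Faltings, C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem[FV1]{FV1} G. Farkas, A. Verra, \emph{The universal theta divisor over the moduli space of curves}, J. Math. Pures Appl. 100 (2013); arXiv:1009.0184.
\bibitem[FV2]{FV2} G. Farkas, A. Verra, \emph{The universal abelian variety over $\cA_5$}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016); arXiv:1402.0539.
\bibitem[Fa]{Fa} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.
\bibitem[Il]{Il} A. Iliev, \emph{The theta divisor of bidegree $(2,2)$ threefold in $\PP^2\times\PP^2$}, Pacific J. Math. 180 (1997), 57--88.
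\bibitem[IKKR]{IKKR} A. Iliev, G. Kapustka, M. Kapustka, K. Ranestad, \emph{Hyper-K\"ahler fourfolds and Kummer surfaces}, Proc. London Math. Soc. 115 (2017), 1276--1316.
\bibitem[Iz]{Iz} E. Izadi, \emph{The geometric structure of $\cA_4$, the structure of the Prym map, double solids and $\Gamma_{00}$-divisors}, J. Reine Angew. Math. 462 (1995), 93--158.
\bibitem[M1]{M1} D. Mumford, \emph{Prym varieties I}, in Contributions to analysis, Academic Press, 1974, 325--350.
\bibitem[M2]{M2} D. Mumford, \emph{On the Kodaira dimension of the Siegel modular variety}, Lecture Notes in Math. 997 (1983), 348--375.
\bibitem[OG]{OG} K. O'Grady, \emph{EPW-sextics: taxonomy}, Manuscripta Math. 138 (2012), 221--272.
\bibitem[OSS]{OSS} C. Okonek, M. Schneider, H. Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.
\bibitem[V1]{V1} A. Verra, \emph{On the universal principally polarized abelian variety of dimension 4}, Contemp. Math. 465 (2008); arXiv:0711.3890.
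\bibitem[V2]{V2} A. Verra, \emph{The Prym map has degree two on plane sextics}, in The Fano Conference, Torino, 2004, 735--759.
\end{thebibliography}
\end{document}
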